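# A short proof of Pisier's inequality for $p$-orthogonal sums in non-commutative $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Pisier proved that, for an even integer $p$, the norm of a $p$-orthogonal sum in a non-commutative $L_p$-space is at most $\frac{3\pi}{2}p$ times the larger of the norms of its row and column square functions. We give a short proof, with the smaller constant $2p$. We multiply the summands by random phases whose law is a Riesz product, and integrate by parts once. No combinatorics of partitions, free probability or interpolation is needed.

## §0. Introduction

In [P1], Pisier showed that for even $p$ one half of the non-commutative Burkholder–Gundy inequalities of [PX] requires only a weak orthogonality condition in place of the martingale structure. Our purpose is to give an elementary proof of his theorem.

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$, the norm of $L_p(\tau)$ is written $\|\cdot\|_p$, and $p=2q$ is an even integer. Following [P1], we call a family $d=(d_j)_{j\in I}$ in $L_p(\tau)$ *$p$-orthogonal* when
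$$\tau\big(d_{g(1)}^*d_{g(2)}\cdots d_{g(p-1)}^*d_{g(p)}\big)=0$$
for every injective $g\colon\{1,\dots,p\}\to I$. For finite $I$, put
$$S(d,p)=\max\Big\{\Big\|\Big(\sum d_j^*d_j\Big)^{1/2}\Big\|_p,\ \Big\|\Big(\sum d_jd_j^*\Big)^{1/2}\Big\|_p\Big\}.$$
We will prove that every finite $p$-orthogonal family satisfies
$$\Big\|\sum_{j\in I}d_j\Big\|_p\le 2p\,S(d,p).\tag{0.1}$$
The main theorem of [P1] is this inequality with $\frac{3\pi}{2}p$ in place of $2p$. Examples include martingale differences and Fourier series with operator coefficients supported on a $p$-dissociate subset of a discrete group (see [P1]). Scalar martingales already require the constant $p-1$ (see [B]), so the order of growth is optimal.

The original proof expands $\|\sum d_j\|_p^p$ by Möbius inversion over the partitions of $\{1,\dots,p\}$, and must then estimate the term attached to each partition. That term is rewritten as a trace over a product of free groups, and the free generators are compared with a circular system. Buchholz's inequality for circular systems is then proved by induction on non-crossing pairings, with an interpolation at each step.

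We avoid the expansion altogether. There are independent random variables $z_j$ of modulus one with $\mathbb E z_j=1/2$ and $\mathbb E z_j^n=0$ for all $n\ge2$. Set
$$X=\sum z_jd_j,\qquad Y=\sum z_jd_j^*.$$
Then $\sum d_j=2\,\mathbb EX$, so it is enough to bound $\mathbb E\,\tau((X^*X)^q)$. On the other hand $\mathbb E\,\tau((YX)^q)=0$, because the expectation removes the terms with a repeated index and the hypothesis removes the others. The difference of these two quantities telescopes. For $p=4$, for instance,
$$(X^*X)^2-(YX)^2=(X^*-Y)XYX+X^*X(X^*-Y)X.$$
The factor $X^*-Y$ has mean zero, and integrating it by parts produces the square functions.

**Remark 0.1.** Möbius inversion also underlies the extensions of Pisier's theorem in [Pa] and [P2, §13]. Huang [H, Lemma 3.2] combines the tensor estimate of [P1, §5] with the non-commutative Khintchine inequality. This avoids free probability and covers arbitrary von Neumann algebras, but it still rests on Möbius inversion and gives a constant of order $p^{3/2}$. For scalar functions, $p$-orthogonality has been studied as "Type IV superorthogonality". In that setting Gressman, Pierce, Roos and Yung [GPRY] give a short inductive proof with constant $(2(p!-1))^{1/2}$, and Pang [Pn] obtains the constant $2p$ from an identity over partitions.

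**Remark 0.2.** The individual tools used below are known. The law of $(z_j)$ is the classical product of F. Riesz [R1]. Exploiting the vanishing mean of an even power of an analytic function is the idea of M. Riesz's proof of the conjugate function theorem [R2]. Integration by parts followed by a trace inequality is the scheme of Tropp's proof of the matrix Khintchine inequality ([T, §7], see also [vH]), which parallels the use of Stein's method in [MJCFT]. Our Sublemma 3.2 is a non-self-adjoint form of the trace inequality used there, and we prove it in full. What appears to be new is the comparison of $(X^*X)^q$ with $(YX)^q$ under a Riesz product, which makes this scheme applicable to $p$-orthogonal sums.

## §1. Riesz Products

Let $I$ be a finite set. We write $\mathbb E$ for the expectation on $(\mathbb R/2\pi\mathbb Z)^I$ with respect to the probability measure
$$\prod_{j\in I}(1+\cos t_j)\,\frac{dt_j}{2\pi}.$$
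This measure is invariant under $t\mapsto-t$. Let $z_j=e^{it_j}$ and $\partial_j=\partial/\partial t_j$.

**Proposition 1.1.** *(i) For any $g\colon\{1,\dots,n\}\to I$,*
$$\mathbb E\big[z_{g(1)}\cdots z_{g(n)}\big]=\begin{cases}2^{-n}&\text{if } g \text{ is injective},\\ 0&\text{otherwise}.\end{cases}\tag{1.1}$$
*(ii) For any trigonometric polynomial $h$ and any $j\in I$,*
$$\mathbb E\big[(\bar z_j-z_j)\,h\big]=-i\,\mathbb E\big[(1+\cos t_j)\,\partial_jh\big].\tag{1.2}$$

**Proof.** The $z_j$ are independent, and the Fourier coefficients of $1+\cos t$ give $\mathbb Ez_j=1/2$ and $\mathbb Ez_j^m=0$ for $m\ge2$. This proves (i). For (ii), note that
$$(\bar z_j-z_j)(1+\cos t_j)=i\,\partial_j\big[(1+\cos t_j)^2\big],$$
and integrate by parts in $t_j$. ∎

## §2. The Commutative Case

For real functions the argument takes a few lines. We include it as a guide to §3, which does not depend on it.

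**Theorem 2.1.** *Inequality (0.1) holds for every finite $p$-orthogonal family of real functions in $L_p(\Omega,m)$.*

**Proof.** Let $X=\sum z_jd_j$ and $N=(\mathbb E\|X\|_p^p)^{1/p}$. By (1.1) and the hypothesis, $\mathbb E\int X^p\,dm=0$. Write
$$|X|^p-X^p=(\bar X-X)W,\qquad W=\sum_{k=1}^q\bar X^{k-1}X^{p-k}.$$
Since $|\partial_jW|\le q(p-1)|d_j|\,|X|^{p-2}$, formula (1.2) and Hölder's inequality give
$$N^p=\sum_j\int d_j\,\mathbb E\big[(\bar z_j-z_j)W\big]\,dm\le p(p-1)\,\mathbb E\int\Big(\sum_j d_j^2\Big)|X|^{p-2}\,dm\le p^2S(d,p)^2N^{p-2}.$$
Hence $\|\sum d_j\|_p=2\|\mathbb EX\|_p\le2N\le2p\,S(d,p)$. ∎

## §3. The Non-commutative Case

We use only the basic properties of the spaces $L_r(\tau)$ (see [FK]). These are Hölder's inequality, the trace property, the density of $M$, the equality $\|x^*\|_r=\|x\|_r$, and the fact that $0\le x\le y$ implies $\|x\|_r\le\|y\|_r$. The following statement contains both (0.1) and Theorem 3.1 of [P1].

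**Theorem 3.1.** *Let $p\ge2$ be an even integer and let $(d_j)_{j\in I}$ be a finite $p$-orthogonal family in $L_p(\tau)$. Then*
$$\Big\|\sum_{j\in I}d_j\Big\|_p\le2\sqrt{p(p-1)}\;S(d,p)\le 2p\,\Big\|\Big(\sum_{j\in I}(d_j^*d_j+d_jd_j^*)\Big)^{1/2}\Big\|_p.\tag{3.1}$$
*Suppose instead that $I$ is infinite, that the family is $p$-orthogonal for every even $p$, and that $\sum(d_j^*d_j+d_jd_j^*)$ converges strongly to an element of the unit ball of $M$. Then $f=\sum d_j$ converges in $L_r(\tau)$ for every $1\le r<\infty$, and*
$$\tau\big(\exp(\delta|f|)\big)\le2\qquad\text{with }\delta=1/(8e).$$

The pointwise estimate of §2 is replaced by the following form of the Cauchy–Schwarz inequality, which we prove after the theorem. It involves no orthogonality.

**Sublemma 3.2.** *Let $p\ge4$ and $0\le m\le p-2$. For any finite families $a=(a_j)$, $b=(b_j)$ and any elements $x_1,\dots,x_{p-2}$ in $L_p(\tau)$,*
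$$\Big|\sum_j\tau\big(a_j\,x_1\cdots x_m\,b_j\,x_{m+1}\cdots x_{p-2}\big)\Big|\le S(a,p)\,S(b,p)\prod_{n=1}^{p-2}\|x_n\|_p.$$

**Proof of Theorem 3.1.** The second inequality in (3.1) is clear, and for $p=2$ the first follows from Pythagoras' theorem. So let $p=2q\ge4$, and set
$$X=\sum_jz_jd_j,\qquad Y=\sum_jz_jd_j^*,\qquad N=\big(\mathbb E\|X\|_p^p\big)^{1/p}<\infty.$$
Since $Y(t)=X(-t)^*$, we also have $\mathbb E\|Y\|_p^p=\mathbb E\|X^*\|_p^p=N^p$.

By (1.1) and $p$-orthogonality, $\mathbb E\,\tau((YX)^q)=0$. Telescoping and using the trace property, we obtain
$$N^p=\mathbb E\,\tau\big((X^*X)^q-(YX)^q\big)=\sum_{k=1}^q\mathbb E\,\tau\big((X^*-Y)W_k\big),\tag{3.2}$$
where $W_k=X(YX)^{q-k}(X^*X)^{k-1}$.

Fix $k$ and write $W_k=Z_1\cdots Z_{p-1}$, where each $Z_l$ is one of $X,X^*,Y$. We have $X^*-Y=\sum_j(\bar z_j-z_j)d_j^*$. Apply (1.2) to $h=\tau(d_j^*W_k)$, use Leibniz's rule, and sum over $j$. With $a_j=(1+\cos t_j)d_j^*$, this gives
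$$\mathbb E\,\tau\big((X^*-Y)W_k\big)=-i\sum_{l=1}^{p-1}\mathbb E\sum_j\tau\big(a_j\,Z_1\cdots Z_{l-1}\,(\partial_jZ_l)\,Z_{l+1}\cdots Z_{p-1}\big).\tag{3.3}$$

Now fix $l$ and $t$. The family $b=(\partial_jZ_l)_{j\in I}$ is one of $(iz_jd_j)$, $(-i\bar z_jd_j^*)$, $(iz_jd_j^*)$, so $S(b,p)=S(d,p)$. Also $S(a,p)\le2S(d,p)$. By Sublemma 3.2, the sum over $j$ in (3.3) has modulus at most
$$2S(d,p)^2\prod_{n\ne l}\|Z_n\|_p.$$
By the scalar Hölder inequality, the expectation of this quantity is at most $2S(d,p)^2N^{p-2}$. There are $q(p-1)$ pairs $(k,l)$, so (3.2) yields
$$N^p\le p(p-1)\,S(d,p)^2\,N^{p-2}.\tag{3.4}$$
Since $\|\sum d_j\|_p=2\|\mathbb EX\|_p\le2N$, this proves (3.1).

For the last assertion, let $J\subset I$ be finite and put $T_J=\sum_{j\in J}(d_j^*d_j+d_jd_j^*)$. Since $0\le T_J\le1$, inequality (3.1) gives, for every even $p$,
$$\Big\|\sum_{j\in J}d_j\Big\|_p\le2p\,\tau(T_J)^{1/p},\qquad\text{where }\ \tau(T_J)=2\sum_{j\in J}\|d_j\|_2^2\le1.$$
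Thus $\sum d_j$ satisfies the Cauchy criterion in each $L_p(\tau)$, and $\|f\|_p\le2p$. In particular $\|f\|_n\le\|f\|_{2n}\le4n$ for all $n\ge1$. Using $n^n\le e^nn!$, we conclude that
$$\tau\big(\exp(\delta|f|)\big)\le1+\sum_{n\ge1}\frac{(4n\delta)^n}{n!}\le\sum_{n\ge0}(4e\delta)^n=2.\qquad∎$$

**Proof of Sublemma 3.2.** By density and homogeneity we may assume that all the elements lie in $M$ and that $\|x_n\|_p\le1$ for every $n$. Let $U=x_1\cdots x_m$ and $V=x_{m+1}\cdots x_{p-2}$, an empty product being $1$. The polar decomposition gives partial isometries $u,v$ with $U=|U^*|^{1/2}u|U|^{1/2}$ and $V=|V^*|^{1/2}v|V|^{1/2}$. Therefore
$$\tau(a_jUb_jV)=\tau\Big(\big(|V|^{1/2}a_j|U^*|^{1/2}u\big)\big(|U|^{1/2}b_j|V^*|^{1/2}v\big)\Big),$$
and by the Cauchy–Schwarz inequality
$$\Big|\sum_j\tau(a_jUb_jV)\Big|^2\le\sum_j\tau\big(a_j^*|V|a_j|U^*|\big)\cdot\sum_j\tau\big(b_j^*|U|b_j|V^*|\big).$$
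By symmetry it suffices to bound the first factor on the right by $S(a,p)^2$.

Let $r=p/(p-2)$ be the exponent conjugate to $p/2$, and let $\theta=m/(p-2)$. Hölder's inequality gives $\|U\|_{r/\theta}\le1$ and $\|V\|_{r/(1-\theta)}\le1$. Hence $|U^*|=A^\theta$ and $|V|=B^{1-\theta}$ for positive $A,B\in M$ with $\|A\|_r\le1$ and $\|B\|_r\le1$. (Take $A=1$ if $\theta=0$, and $B=1$ if $\theta=1$.)

Left multiplication by $B$ and right multiplication by $A$ are commuting positive operators on $L_2(\tau)$. The numerical inequality $\beta^{1-\theta}\alpha^\theta\le(1-\theta)\beta+\theta\alpha$ therefore applies to them, and gives
$$\sum_j\tau\big(a_j^*B^{1-\theta}a_jA^\theta\big)\le(1-\theta)\,\tau\Big(B\sum_ja_ja_j^*\Big)+\theta\,\tau\Big(A\sum_ja_j^*a_j\Big).$$
By Hölder's inequality, each of the two traces on the right is at most $S(a,p)^2$. ∎

**Remark 3.3.** The hypothesis was used only through the vanishing of the single number
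$$\Sigma=\sum_{g\ \text{injective}}\tau\big(d_{g(1)}^*d_{g(2)}\cdots d_{g(p-1)}^*d_{g(p)}\big)=2^p\,\mathbb E\,\tau\big((YX)^q\big).$$
For an arbitrary finite family and $p\ge4$, (3.4) holds with $2^{-p}|\Sigma|$ added on the right. With $x=4N^2$ and $c=4p(p-1)S(d,p)^2$, this reads $x^{q-1}(x-c)\le|\Sigma|$, whence $x\le c+|\Sigma|^{1/q}$. Thus, without any orthogonality,
$$\Big\|\sum_jd_j\Big\|_p^2\le4p(p-1)\,S(d,p)^2+|\Sigma|^{2/p}.$$
In the tracial case, this gives the estimate of [H, Lemma 3.2] with a constant of order $p$.
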